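\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\restr}{{\downarrow}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[An elementary proof of the symplectic branching rules]
{An elementary proof of the branching rules for modular fundamental
representations of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Baranov and Suprunenko on the
composition factors and the socle series of a fundamental
$Sp_{2n}(K)$-module restricted to $Sp_{2n-2}(K)$ in positive characteristic.
Neither the decomposition numbers nor the submodule lattices of the Weyl
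modules are assumed, and the theory of tilting modules is not used.
The socle series is obtained from an identity for elementary symmetric
polynomials in the exterior algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this article is to prove the branching rules of Baranov and
Suprunenko \cite[Theorem~1.1]{BS} by elementary means. In characteristic $0$
the restriction of a fundamental module of a symplectic group to the
symplectic subgroup of the preceding rank is a sum of at most four
irreducible modules. In positive characteristic it can have arbitrarily
many socle layers, and the rules describe all of them.

Fix fields $K\subset F$ of characteristic $p>0$ and an algebraic closure
$\bar F$ of $F$, and put $G_n=Sp_{2n}(K)$. For $0\le i\le n$ let $\om_i^n$ be
the $FG_n$-module affording the restriction to $G_n$ of the irreducible
representation of $Sp_{2n}(\bar F)$ with the $i$th fundamental highest weight
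(the zero weight if $i=0$). For all other $i$ put $\om_i^n=0$.
The notation $M\sim N_1+\dots+N_k$ means that the nonzero $N_j$ are the
composition factors of $M$, counted with multiplicities. The {\em socle
layers} of $M$ are the successive quotients of its socle series, starting
with the socle.

\begin{theorem}[\cite{BS}]\label{br}
Let $n\ge2$, $0\le i\le n$, and $l=n+1-i$. Let $p^d$ be the largest power of
$p$ dividing $l$. Put $\varepsilon=0$ if $l/p^d\equiv-1\pmod p$, and
$\varepsilon=1$ if not. Then the following hold.

{\rm(i)} $\om_i^n\restr G_{n-1}\sim\om_i^{n-1}+2\om_{i-1}^{n-1}
+\sum_{t=0}^{d-1}2\om_{i-2p^t}^{n-1}+\varepsilon\om_{i-2p^d}^{n-1}$.

{\rm(ii)} $\om_i^n\restr G_{n-1}\cong
\om_{i-1}^{n-1}\oplus\om_{i-1}^{n-1}\oplus D$, where the socle layers of $D$
are the nonzero terms of the sequence
$$
\om_{i-2}^{n-1},\ \om_{i-2p}^{n-1},\ \dots,\ \om_{i-2p^{d-1}}^{n-1},\quad
\om_i^{n-1}\oplus\varepsilon\om_{i-2p^d}^{n-1},\quad
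\om_{i-2p^{d-1}}^{n-1},\ \dots,\ \om_{i-2p}^{n-1},\ \om_{i-2}^{n-1}.
$$
If $d=0$ or $i\le1$, only the middle term remains.
\end{theorem}

The proof in \cite{BS} starts from the decomposition numbers of the
fundamental Weyl modules (Premet and Suprunenko \cite{PS}, Adamovich
\cite{A1}) and from their submodule lattices (Adamovich \cite{A2}). It also
uses Weyl filtrations of restrictions, Smith's theorem, a case analysis of
$p$-adic expansions, and a comparison of the submodules for $G_n$ and for the
algebraic group. None of these is needed below. Part~(i) follows by
comparing coefficients in a character identity (Corollary~\ref{char}), which
is proved by a direct computation for $SL_2$. For part~(ii) we show that every
submodule of $D$ belongs to one of two chains. The only inclusions required
are those of Lemma~\ref{chain}, and they come from multiplying two elementary
symmetric polynomials.

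We take for granted Witt's theorem, the generation of $G_n$ by transvections,
Lucas' congruence for binomial coefficients, and the following textbook facts
(see \cite[Part~II, Chapters~2, 3 and~5]{Ja} and
\cite[Chapter~VIII, \S13]{Bo}).
\begin{itemize}
\item[(a)] In a rational module, a nonzero weight vector fixed by the positive
root subgroups has dominant weight and generates a quotient of the Weyl module
of that weight. The $i$th fundamental Weyl module of $Sp_{2n}(\bar F)$ has
character $\ch\wedge^iV-\ch\wedge^{i-2}V$, where $V$ is the natural module.
\item[(b)] Let $E$ be the natural $SL_2(\bar F)$-module, $S^a$ its $a$th
symmetric power, and $S^{-1}=0$. For $0\le a<p$ and for $a=2p-1$ the module
$S^a$ is an irreducible selfdual Weyl module. Moreover,
$S^a\otimes E\cong S^{a+1}\oplus S^{a-1}$ for $0\le a\le p-2$, and
$S^{2p-1}\cong S^{p-1}\otimes E^{[1]}$, where $[1]$ is the Frobenius twist.
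\end{itemize}

The earlier work closest to our proof of (i) is based on the Howe duality
between $Sp_{2n}$ and $SL_2$, established in positive characteristic by
Adamovich and Rybnikov \cite{AR}. It expresses the weight multiplicities of
$\om_i^n$ as multiplicities of tilting $SL_2$-modules; see McNinch \cite{Mc},
Foulle \cite[Section~2]{Fo}, and, for quantum groups, Bodish and Tubbenhauer
\cite{BT}. Corollary~\ref{char} can be deduced from that duality and Donkin's
tensor product formula \cite{Do}, and Lemma~\ref{fus} is the character form of
the known rule for tensoring a tilting module with $E$
\cite[Proposition~4.4]{STWZ}. So these two formulas are not new. The proof of
Proposition~\ref{sl2} is modelled on Donkin's formula, which Erdmann \cite{Er}
applied to the tensor powers of $E$, but it requires neither the duality
theorem nor tilting theory.

The realization of the Weyl modules in the exterior algebra goes back to
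\cite{PS} and \cite{A1}; an induction like that of Lemma~\ref{gen} is used over
$\mathbb Z$ in \cite{FM}. Lemmas~\ref{gen} and~\ref{sub} are analogs of James'
kernel intersection and submodule theorems \cite{J}. The inclusions of
Lemma~\ref{chain} describe a small part of the lattice found in \cite{A2},
whose counterpart for Temperley--Lieb algebras is treated by Martin,
Sen\'ecal, and Spencer \cite{MSS}. Our point is that this part can be checked
in a few lines and suffices for (ii).

The fields $K\subset F$ are arbitrary, except that we take $K=F=\bar F$
whenever characters are used. All modules are finite-dimensional.

\section{The fundamental modules and the exterior algebra}\label{s2}

In this section we construct the modules $\om_i^n$ and collect the facts on
submodules that will be needed.

Let $x_1,y_1,\dots,x_n,y_n$ be the standard symplectic basis of the natural
$FG_n$-module, so that $G_{n-1}$ fixes $x_n$ and $y_n$. Let
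$\La_n=\bigoplus_i\La_n^i$ be the exterior algebra of this module; we allow
$n=0$. The elements $z_a=x_ay_a$ are central and $z_a^2=0$. Put
$v_i=x_1\cdots x_i$, $v_0=1$. Equip $\La_n$ with the symmetric bilinear form
for which the monomials are orthonormal. The adjoint of $g\in G_n$ is its
transpose $g^T\in G_n$. Hence orthogonal complements of submodules are
submodules. We write $\rad U=U\cap U^\perp$.

For $I\subset\{1,\dots,n\}$ let $\sigma_k(I)$ be the $k$th elementary
symmetric polynomial in the $z_a$ with $a\in I$. Denote by $f_k$ the
multiplication by $\sigma_k=\sigma_k(\{1,\dots,n\})$ and by $e_k$ its adjoint.
Thus $e_k$ deletes $k$ factors $z_a$ from a monomial in all possible ways and
adds up the results. A transvection lifts to a symplectic matrix over a
polynomial ring over $\mathbb Z$. There it fixes $\sigma_1^k=k!\,\sigma_k$ and
therefore $\sigma_k$. So $f_k$ and $e_k$ commute with $G_n$.

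The space $\La_n$ is the tensor product of the spaces
$\langle1,z_a,x_a,y_a\rangle$. After extending scalars to $\bar F$, let
$H=SL_2(\bar F)$ act on each factor, naturally on the basis $1,z_a$ and
trivially on $x_a,y_a$. Then $\La_n^i$ is the weight space of weight $n-i$, and
\begin{equation}\label{ef}
\begin{pmatrix}1&s\\0&1\end{pmatrix}\text{ acts as }\sum_{k\ge0}s^ke_k,
\qquad
\begin{pmatrix}1&0\\s&1\end{pmatrix}\text{ acts as }\sum_{k\ge0}s^kf_k.
\end{equation}
Set
$$
W_i^n=\{u\in\La_n^i\mid e_ku=0\text{ for all }k>0\}.
$$
By (a) applied to $H$, this $G_n$-module is zero unless $0\le i\le n$.
For $n\ge1$ the spaces $\La_{n-1}x_n$, $\La_{n-1}y_n$, and
$\La_{n-1}\oplus\La_{n-1}z_n$ are stable under all $e_k$. Thus we have an
orthogonal decomposition of $G_{n-1}$-modules
\begin{equation}\label{dec}
W_i^n=W_{i-1}^{n-1}x_n\oplus W_{i-1}^{n-1}y_n\oplus M,\qquad
M=W_i^n\cap(\La_{n-1}\oplus\La_{n-1}z_n).
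\end{equation}

\begin{lemma}\label{gen}
Let $0\le i\le n$. Then $v_i$ generates the $G_n$-module $W_i^n$. If $n\ge1$,
then $W_i^{n-1}\subset M$ and $M/W_i^{n-1}\cong W_{i-2}^{n-1}$.
\end{lemma}

\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. For $u,w\in\La_{n-1}$ and
$k>0$ we have
$$
e_k(u+wz_n)=e_ku+e_{k-1}w+(e_kw)z_n.
$$
So $u+wz_n\mapsto w$ is a $G_{n-1}$-homomorphism $M\to W_{i-2}^{n-1}$ with
kernel $W_i^{n-1}$. It is onto, since for $i\ge2$ it takes
$v_{i-2}(z_n-z_{n-1})\in M$ to the generator $v_{i-2}$.

By \eqref{dec} and induction, $W_i^n$ is generated by $v_i$, the vectors
$v_{i-1}x_n$ and $v_{i-1}y_n$ (if $i\ge1$), and $v_{i-2}(z_n-z_{n-1})$
(if $i\ge2$). As
$$
z_n-z_{n-1}=(x_n+x_{n-1})(y_n-y_{n-1})+x_ny_{n-1}-x_{n-1}y_n,
$$
each generator is a linear combination of products of $i$ independent vectors
spanning a totally isotropic subspace of $K^{2n}$. By Witt's theorem, such
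products lie in $G_nv_i$.
\end{proof}

\begin{lemma}\label{sub}
Let $0\le i\le m\le n$. Every $G_m$-submodule $U$ of $\La_n^i$ either contains
$W_i^m$ or is orthogonal to it.
\end{lemma}

\begin{proof}
Let $g_a$ be the transvection that takes $y_a$ to $y_a+x_a$ and fixes the other
basis vectors. The operator $(g_a-1)(g_a^T-1)$ fixes the monomials involving
$x_a$ but not $y_a$, and kills the rest. Hence the element
$\theta_i=\prod_{a=1}^i(g_a-1)(g_a^T-1)$ of $FG_m$ acts on $\La_n^i$ by
$u\mapsto(u,v_i)v_i$. If $U$ is not orthogonal to $W_i^m$, then by
Lemma~\ref{gen}, $(u,gv_i)\ne0$ for some $u\in U$ and $g\in G_m$. So $U$
contains $\theta_ig^Tu=(u,gv_i)v_i$, which generates $W_i^m$.
\end{proof}

\begin{corollary}\label{irr}
For $0\le i\le n$ the only maximal submodule of $W_i^n$ is $\rad W_i^n$, and
$W_i^n/\rad W_i^n\cong\om_i^n$. The modules $\om_0^n,\dots,\om_n^n$ are
absolutely irreducible and pairwise nonisomorphic.
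\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{sub} with $m=n$, since $(v_i,v_i)=1$.
For $K=F=\bar F$ the highest weight of the quotient is the weight of $v_i$,
which is the $i$th fundamental weight. The construction does not depend on $K$
and commutes with extension of $F$. Therefore the quotient is always $\om_i^n$
and is absolutely irreducible. Finally, $\theta_i$ kills $\om_j^n$ for $j<i$,
but does not kill $\om_i^n$.
\end{proof}

The next lemma will determine the order of the socle layers.

\begin{lemma}\label{chain}
Let $q=p^{t-1}$ and $r=p^t$ with $t\ge1$. If $2r-2\le j\le n$ and $r\mid n-j$,
then
$$
0\ne f_{r-1}W_{j+2-2r}^n\subset f_{q-1}W_{j+2-2q}^n.
$$
\end{lemma}

\begin{proof}
Put $k=j+2-2r$. Split $\{k+1,\dots,n\}$ into sets $I$ and $J$ with
$|I|=n-j+2r-q-1$ and $|J|=q-1$. Set $u=v_k\sigma_{r-q}(I)$. For $0<a\le r-q$
Lucas' congruence gives
$$
e_au=\binom{n-j+r+a-1}{a}v_k\sigma_{r-q-a}(I)
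=\binom{a-1}{a}v_k\sigma_{r-q-a}(I)=0.
$$
Also $e_au=0$ for $a>r-q$, so $u\in W_{j+2-2q}^n$. By the same congruence,
$$
\sigma_a(I)\sigma_{r-q}(I)=\binom{r-q+a}{a}\sigma_{r-q+a}(I)
=\sigma_{r-q+a}(I)\qquad(0\le a<q).
$$
Since $v_kz_b=0$ for $b\le k$ and $|J|=q-1$, it follows that
$$
f_{q-1}u=v_k\sum_{a=0}^{q-1}\sigma_{q-1-a}(J)\,\sigma_{r-q+a}(I)
=v_k\sigma_{r-1}(I\cup J)=f_{r-1}v_k.
$$
This vector is nonzero as $|I\cup J|\ge r-1$, and it generates $f_{r-1}W_k^n$
by Lemma~\ref{gen}.
\end{proof}

\section{The characters of the fundamental modules}\label{s3}

In this section the characters of the modules $\om_i^n$ are found from the
action of $H$. For a rational $H$-module $X$ define $e_k$ and $f_k$ by
\eqref{ef}. Put $e=e_1$ and $f=f_1$, so that $e^k=k!\,e_k$ and $f^k=k!\,f_k$.
The spaces
$$
X^+=\bigcap_{k>0}\ker e_k,\qquad X^-=X\Big/\sum_{k>0}f_kX
$$
are the invariants of the upper and the coinvariants of the lower
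unitriangular subgroup. Let $L(X)$ be the image of the natural map
$X^+\to X^-$, and let $\mu_l(X)$, $l\ge1$, be the dimension of its weight space
of weight $l-1$. We write the characters of $H$ as Laurent polynomials in $\xi$.

Set $c_0=1$ and $c_a=\xi^a+\xi^{-a}$ for $a>0$. Define Laurent polynomials
$\tau_l$ by
$$
\tau_a=\xi^a-\xi^{-a},\qquad \tau_{pj+a}=c_a\,\tau_j(\xi^p)
\qquad(0\le a<p,\ j\ge1).
$$
For $l\ge1$ the leading term of $\tau_l$ is $\xi^l$, so
$\tau_1,\tau_2,\dots$ are linearly independent. All exponents in $\tau_j$ have
the same parity, so those in $\tau_j(\xi^p)$ are at least $2p$ apart. By
induction, all coefficients of each $\tau_l$ are $0$ or $\pm1$.

\begin{proposition}\label{sl2}
If $X=E^{\otimes m}$ with $m\ge0$, then
\begin{equation}\label{main}
(\xi-\xi^{-1})\ch X=\sum_{l\ge1}\mu_l(X)\tau_l.
\end{equation}
\end{proposition}

\begin{proof}
Call an $H$-module $Q$ {\em small} if its weights are at most $2p-2$ and it is
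free over both $\bar F[e]/(e^p)$ and $\bar F[f]/(f^p)$. For instance,
$S^{p-1}$ is small.

\medskip\noindent
{\em Step 1. The module $E^{\otimes m}$ is a direct sum of modules $S^a$ with
$a\le p-2$ and modules $Q\otimes(E^{\otimes k})^{[1]}$ with $Q$ small and
$k<m$.}

If the weights of a module $Y$ are at most $2p-1$, then by (a) and (b),
$\operatorname{Hom}_H(S^{2p-1},Y)$ is the weight space of $Y$ of weight $2p-1$.
So the irreducible module $S^{2p-1}$ is projective among such modules, and by
duality it is injective among them. Hence for small $Q$ the module $Q\otimes E$
is a direct sum of copies of $S^{2p-1}\cong S^{p-1}\otimes E^{[1]}$ and a module
$Q'$ with weights at most $2p-2$. Over each of the two local algebras above,
$Q\otimes E$ is an extension of $Q$ by $Q$, so it is free. Thus $Q'$ is small.
Together with the formula for $S^a\otimes E$ in (b), this gives the claim by
induction on $m$.

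\medskip\noindent
{\em Step 2. Let $Q$ be small. Then $Q^+=\ker e$ and $Q^-=Q/fQ$. Moreover,
$$
\ch Q=\ch S^{p-1}\cdot\sum_{a=0}^{p-1}\gamma_ac_a,\qquad
\ch L(Q)=\sum_{a=0}^{p-1}\gamma_a\xi^{p-1+a}
$$
for some integers $\gamma_a$.}

Jordan bases for $e$ and for $f$ consisting of weight vectors show that
$\ker e$ and $Q/fQ$ both have character $\xi^{p-1}\gamma$, where
$\gamma=\ch Q/\ch S^{p-1}$. The Laurent polynomial $\gamma$ is invariant under
$\xi\mapsto\xi^{-1}$ and has degree at most $p-1$, so
$\gamma=\sum_{a=0}^{p-1}\gamma_ac_a$. In particular, $\ker e$ and $Q/fQ$ have
no negative weights. Therefore $e_k$ kills $\ker e$ and $f_kQ\subset fQ$ for
$k\ge p$. The same holds for $0<k<p$, as $k!$ is invertible. This proves the
first assertion. It remains to show that the map $\ker e\to Q/fQ$ is injective
in weights $\ge p-1$ and zero in smaller weights.

Let $w\ne0$ have weight $\lambda+2$ with $\lambda\ge p-1$, and suppose that
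$efw=0$. Take the largest $k\ge0$ with $e^kw\ne0$. Then
$$
0=e^{k+1}fw=(k+1)(\lambda+2+k)e^kw.
$$
But $\lambda+2+2k\le2p-2$, whence $0<k+1<p$ and $p<\lambda+2+k<2p$.
This contradiction proves the injectivity.

Now let $0<a<p$, and let $0\ne u\in\ker e$ have weight $p-1+a$. We have just
seen that $u\notin fQ$, so $f^au\ne0$ by freeness. Also $ef^au=apf^{a-1}u=0$.
Thus $f^a$ embeds the weight space of $\ker e$ of weight $p-1+a$ into that of
weight $p-1-a$. Both have dimension $\gamma_a$, so the latter lies in $fQ$, as
required.

\medskip\noindent
{\em Step 3. Proof of \eqref{main}.}

Both sides are additive in $X$, and for $X=S^a$ with $0\le a\le p-2$ both equal
$\tau_{a+1}$. By Step~1 and induction on $m$, it suffices to consider
$X=Q\otimes Y^{[1]}$, where $Q$ is small and $Y$ satisfies \eqref{main}.
Since $e$ and $f$ kill $Y^{[1]}$, Step~2 shows that the kernel of $e$ on $X$ is
$Q^+\otimes Y^{[1]}$ and that $X/fX=Q^-\otimes Y^{[1]}$. The relevant
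unitriangular subgroups act trivially on $Q^+$ and $Q^-$. Hence
$X^\pm=Q^\pm\otimes(Y^\pm)^{[1]}$ and $L(X)=L(Q)\otimes L(Y)^{[1]}$.
So $\mu_l(X)=0$ for $l<p$, and $\mu_{pj+a}(X)=\gamma_a\mu_j(Y)$ for $j\ge1$ and
$0\le a<p$. Consequently,
$$
\sum_l\mu_l(X)\tau_l=\gamma\sum_j\mu_j(Y)\tau_j(\xi^p)
=\gamma\cdot(\xi^p-\xi^{-p})\ch Y^{[1]}=(\xi-\xi^{-1})\ch X.
$$
\end{proof}

Let $\eta_a$ be the weight of $x_a$ for the diagonal torus $T$ of
$Sp_{2n}(\bar F)$, written multiplicatively.

\begin{corollary}\label{char}
Let $K=F=\bar F$. Then
\begin{equation}\label{gf}
(\xi-\xi^{-1})\prod_{a=1}^n(\xi+\xi^{-1}+\eta_a+\eta_a^{-1})
=\sum_{i=0}^n\tau_{n+1-i}\ch\om_i^n.
\end{equation}
Furthermore, each $W_j^n$ is multiplicity-free, with composition factors among
the $\om_i^n$.
\end{corollary}

\begin{proof}
Since $f_k$ is adjoint to $e_k$, we have
$(\La_n^+)^\perp=\sum_{k>0}f_k\La_n$. Hence the part of $L(\La_n)$ of
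$H$-weight $n-i$ is $W_i^n/\rad W_i^n\cong\om_i^n$. The product in \eqref{gf}
is the character of $H\times T$ on $\La_n$. Each $T$-weight space of $\La_n$ is
a tensor power of $E$ as an $H$-module. Applying Proposition~\ref{sl2} to these
spaces gives \eqref{gf}.

The coefficient of $\xi^{n+1-j}$ on the left is
$\ch\La_n^j-\ch\La_n^{j-2}$. By (a) and Lemma~\ref{gen}, for $0\le j\le n$ this
is the character of a module having $W_j^n$ as a quotient. In the same
coefficient on the right, each $\ch\om_i^n$ occurs at most once.
\end{proof}

Such statements on composition factors carry over to arbitrary $K\subset F$.
Indeed, by Corollary~\ref{irr}, the modules $\om_i^n\otimes\bar F$ stay
irreducible and distinct on $G_n$. Moreover, if $Z$ is an irreducible
$FG_n$-module and $Z\otimes\bar F$ contains $\om_i^n\otimes\bar F$, then
$Z\cong\om_i^n$, because $\operatorname{Hom}$ commutes with field extension.

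\section{The composition factors and the socle series of the restrictions}
\label{s4}

In this section Theorem~\ref{br} is proved. For an integer $b$ put $\beta(b)=2$
if $p\mid b$, $\beta(b)=0$ if $p\mid b+1$, and $\beta(b)=1$ otherwise.

\begin{lemma}\label{fus}
For $m\ge2$ we have
$$
c_1\tau_{m-1}=\tau_m+\sum_q\beta(m/q-2)\,\tau_{m-2q},
$$
where $q$ runs over the proper divisors of $m$ of the form $p^t$, $t\ge0$.
\end{lemma}

\begin{proof}
For $m\le p$ this is the obvious identity $c_1\tau_{m-1}=\tau_m+\tau_{m-2}$
(note that $\tau_0=0$). Otherwise write $m-1=pj+a$ with $j\ge1$ and $0\le a<p$.
We have $c_1c_a=c_{a+1}+\beta(a-1)c_{a-1}$, the last term being zero for $a=0$.
Multiplication by $\tau_j(\xi^p)$ gives
$$
c_1\tau_{m-1}=c_{a+1}\tau_j(\xi^p)+\beta(m-2)\tau_{m-2}.
$$
If $a<p-1$, then $p\nmid m$ and the first term on the right is $\tau_m$.
If $a=p-1$, that term is $(c_1\tau_{m/p-1})(\xi^p)$. Since
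$\tau_k(\xi^p)=\tau_{pk}$, by induction it equals $\tau_m$ plus the required
terms with $q\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{br}(i)]
We may assume that $K=F=\bar F$. Setting $\eta_n=1$ in \eqref{gf} and using
\eqref{gf} for $n-1$, we get
$$
\sum_{i=0}^n\tau_{n+1-i}\ch(\om_i^n\restr G_{n-1})
=(c_1+2)\sum_{j=0}^{n-1}\tau_{n-j}\ch\om_j^{n-1}.
$$
Apply Lemma~\ref{fus} with $m=n+1-j$ and compare the coefficients of $\tau_l$,
where $l=n+1-i$. This yields
$$
\ch(\om_i^n\restr G_{n-1})=\ch\om_i^{n-1}+2\ch\om_{i-1}^{n-1}
+\sum_{t=0}^d\beta(l/p^t)\ch\om_{i-2p^t}^{n-1}.
$$
Here $\beta(l/p^t)=2$ for $t<d$, and $\beta(l/p^d)=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{br}(ii)]
Factoring out the radical in \eqref{dec}, we obtain
$$
\om_i^n\restr G_{n-1}\cong\om_{i-1}^{n-1}\oplus\om_{i-1}^{n-1}\oplus D,
\qquad D=M/\rad M.
$$
Put $\pi_t=\om_{i-2p^t}^{n-1}$ for $0\le t<d$, and
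$\pi_d=\varepsilon\om_{i-2p^d}^{n-1}$. Zero modules are to be dropped from all
lists below. By (i),
\begin{equation}\label{fac}
D\sim\om_i^{n-1}+2\pi_0+\dots+2\pi_{d-1}+\pi_d.
\end{equation}
If $i=n$, then $d=0$ and $D\cong\pi_0$, as claimed. So let $i<n$.

The form on $D$ is nondegenerate. Let $A$ be the image of $W_i^{n-1}$ in $D$,
and set $B=A^\perp$ and $C=A\cap B$. Then $A/C\cong\om_i^{n-1}$. By
Lemma~\ref{gen}, $D/A\cong W/R$ for some submodule $R$ of $W=W_{i-2}^{n-1}$.
The form identifies $B$ with the dual space of $D/A$, on which $g$ acts through
$g^T$. This duality reverses composition series and fixes each $\om_j^{n-1}$,
by Corollary~\ref{irr}.

\medskip\noindent
{\em Step 1. We have $D/A\sim\pi_0+\dots+\pi_d$,
$C\sim\pi_0+\dots+\pi_{d-1}$, and $B/C\cong\pi_d$.}

The modules $D/A$ and $B$ have the same composition factors, and they are
multiplicity-free by Corollary~\ref{char}. By \eqref{fac}, the factors of $C$
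and of $D/A$ together are $2\pi_0+\dots+2\pi_{d-1}+\pi_d$. As $C\subset B$, the
claim follows.

\medskip\noindent
{\em Step 2. The modules $D/A$ and $B$ are uniserial, with factors
$\pi_0,\dots,\pi_d$ from the top and from the bottom, respectively.}

For each $t$ with $\pi_t\ne0$ put $N_t=f_{p^t-1}W_{i-2p^t}^{n-1}$, computed in
$\La_{n-1}$. These $t$ form an initial segment of $0,\dots,d$. Since $p^d$
divides $(n-1)-(i-2)=l$, Lemma~\ref{chain} shows that
$W=N_0\supset N_1\supset\cdots$ and that all $N_t$ are nonzero. By
Corollary~\ref{irr}, every nonzero quotient of $N_t$ has a factor $\pi_t$.

Let $U/R$ be a nonzero submodule of $W/R$, and take the least $t$ such that
$\pi_t$ is one of its factors. As $W$ is multiplicity-free, $W/U$ has no factor
$\pi_t$. Hence $N_t\subset U$. Each nonzero $\pi_s$ with $s\ge t$ occurs in
$N_t$, and by Step~1 it does not occur in $R$. So $(N_t+R)/R$ has all the
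factors of $U/R$, and $U=N_t+R$. This proves the claim for $D/A$. The claim for
$B$ follows by duality.

\medskip\noindent
{\em Step 3. The socle series of $D$.}

By Lemma~\ref{sub} with $m=n-1$, every submodule of $D$ contains $A$ or lies in
$B$. Let $U\subset U'$ be submodules of $D$ with $U'/U$ irreducible.
If $U\subsetneq C$, then $A/U$ has length at least $2$, so $U'\not\supset A$
and $U'\subset B$. Thus the socle series of $D$ follows the unique composition
series of $B$ until it reaches $C$. This gives the layers
$\pi_0,\dots,\pi_{d-1}$. If $U=C$, then $U'=A$ or $U'\subset B$. So the next
layer is
$$
(A+B)/C=A/C\oplus B/C\cong\om_i^{n-1}\oplus\pi_d.
$$
Finally, $D/(A+B)$ is the quotient of the uniserial module $D/A$ by
$(A+B)/A\cong\pi_d$. Its socle layers are $\pi_{d-1},\dots,\pi_0$, which
completes the proof.
\end{proof}

\end{document}
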